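\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\dn}[1]{\textup{\textsf{dn}}(#1)}
\newcommand{\ddn}[1]{\textup{\textsf{ddn}}(#1)}
\newcommand{\sn}[1]{\textup{\textsf{sn}}(#1)}
\newcommand{\exc}[1]{\textup{\textsf{exc}}(#1)}
\newcommand{\ex}{\textup{\textsf{ex}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}

\title{\MakeUppercase{Rigidity and Distinct Distances\\ in Graph Drawings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{distance-number} of a graph is the least number of edge-lengths with which it can be drawn in the plane using straight edges. Carmi, Dujmovi\'c, Morin and Wood proved that it is unbounded on graphs of maximum degree $5$, and asked about degree $4$. We locate the threshold for typical regular graphs. Almost every $4$-regular graph has distance-number at most an absolute constant, whereas for $\Delta\geq5$ almost every $n$-vertex $\Delta$-regular graph has distance-number at least $n^{(\Delta-4)/(\Delta+4)-o(1)}$. The upper bound comes from a general theorem that bounds distance-number in terms of the number of edges that are redundant in the sense of rigidity theory. In particular, every bounded-degree graph satisfying Laman's count has distance-number $\Oh(\log n)$. We also settle three further problems of the same authors. Every bounded-degree graph has sublinear distance-number. There are unit-distance graphs with distance-number $\Omega(n^{1/12})$. Finally, neither of distance-number and slope-number is bounded by a function of the other, even for bounded degree.
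\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper uses the rigidity of bar frameworks to study how many edge-lengths are needed to draw a graph\footnote{Graphs are finite and simple. A \emph{degree-$\Delta$} graph is one with maximum degree at most $\Delta$. A property holds for \emph{almost every} $\Delta$-regular graph if the proportion of labelled $\Delta$-regular $n$-vertex graphs that have it tends to $1$ as $n\to\infty$ with $\Delta n$ even. We write $[n]:=\{1,\dots,n\}$.}. In a \emph{degenerate drawing} of a graph $G$, the vertices are distinct points in the plane and the edges are straight segments. It is a \emph{drawing} if, in addition, no vertex lies in the interior of an edge. Edges may cross.

The \emph{distance-number} $\dn{G}$ and the \emph{degenerate distance-number} $\ddn{G}$ are the least numbers of edge-lengths in a drawing and in a degenerate drawing of $G$, respectively. Thus $\ddn{G}\leq\dn{G}$. The \emph{slope-number} $\sn{G}$ is the least number of edge-slopes in a drawing of $G$.

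\subsection{Background and Motivation}

Carmi, Dujmovi\'c, Morin and Wood~\cite{CDMW} introduced the two distance-numbers as a common setting for the distinct-distances and unit-distance problems of Erd\H{o}s~\cite{Erdos46}. Their main results are about graphs of bounded degree. They proved that such graphs have distance-number $\Oh(\log n)$ if the treewidth is also bounded. By counting, they obtained degree-$5$ graphs with polylogarithmic degenerate distance-number, and a polynomial lower bound for degree at least $7$. Their open problems include the following.
\begin{enumerate}
\item Find non-trivial bounds for degree-$4$ graphs, and for $2$-degenerate graphs of bounded degree.
\item Is $\dn{G}\in o(n)$ for $n$-vertex graphs of bounded degree?
\item Is $\dn{G}$ bounded by a function of $\ddn{G}$?
\item Is $\dn{G}$ bounded by a function of $\sn{G}$? Is $\sn{G}$ bounded by a function of $\dn{G}$ and the maximum degree?
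\end{enumerate}
Their question about outerplanar graphs has since been answered. Alon and Feldheim~\cite{AF} showed that three lengths suffice for a degenerate drawing, and Bakhajian and Feldheim~\cite{BF} showed that thirteen suffice for a drawing. We know of no published progress on the four problems above.

Degree $4$ is critical for a simple reason. Up to congruence, $n$ points in the plane have $2n-3$ degrees of freedom, and a $4$-regular graph prescribes $2n$ lengths. So a drawing of such a graph can be expected to be rigid, with no spare motion available to move vertices apart.

\subsection{Our Results}

Our main theorem shows that the distance-number of a typical regular graph jumps from constant to polynomial between degrees $4$ and $5$.

\begin{thm}\label{thm:main}
\textup{(a)} There is a constant $C$ such that almost every $4$-regular graph $G$ has $\dn{G}\leq C$.

\textup{(b)} For every $\Delta\geq5$ and $\varepsilon>0$, almost every $\Delta$-regular $n$-vertex graph $G$ satisfies
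$$n^{\frac{\Delta-4}{\Delta+4}-\varepsilon}\leq\ddn{G}\leq\dn{G}\leq n^{1-\frac{1}{\Delta+1}+\varepsilon}\enspace.$$
\end{thm}

Part (a) follows from a general upper bound for graphs with few redundant edges (Section~\ref{sec:sparse}). That bound also gives $\dn{G}\in\Oh(\log n)$ for every $2$-degenerate graph of bounded degree, and for every $4$-regular graph without small non-trivial edge cuts. These are the first bounds for Problem~1 that we know of. We do not determine whether distance-number is bounded on \emph{all} degree-$4$ graphs.

Part (b) is proved in Section~\ref{sec:degree}. Its lower bound is the first polynomial one for $\Delta\in\{5,6\}$. Its upper bound holds for every degree-$\Delta$ graph, which answers Problem~2.

We then answer Problem~3 in the negative, by constructing unit-distance graphs with distance-number $\Omega(n^{1/12})$ (Section~\ref{sec:unit}). Both parts of Problem~4 also have negative answers (Section~\ref{sec:slope}). Section~\ref{sec:open} lists what remains open.

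%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Graphs with Few Redundant Edges}\label{sec:sparse}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section proves our general upper bound. A graph is \emph{Laman-sparse} if each of its subgraphs with $k\geq2$ vertices has at most $2k-3$ edges. The \emph{excess} $\exc{G}$ is the least number of edges whose deletion makes $G$ Laman-sparse.

\begin{thm}\label{thm:excess}
Let $G$ be an $n$-vertex degree-$\Delta$ graph. Then
$$\dn{G}\leq\exc{G}+\Oh(\Delta^6\log n)\enspace.$$
Suppose moreover that $0<\varepsilon\leq1$, that $n\geq n(\Delta,\varepsilon)$, and that every subgraph of $G$ with at most $n^\varepsilon$ vertices has average degree less than $\frac73$. Then
$$\dn{G}\leq\exc{G}+\Oh(\Delta^4/\varepsilon)\enspace.$$
\end{thm}

The idea is to pile the vertices onto a bounded set of points in such a way that the edge-lengths can be varied independently. We then change the lengths slightly, using few different increments, and show that the piles come apart.

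Throughout this section, $H$ is a Laman-sparse spanning subgraph of $G$ obtained by deleting $\exc{G}$ edges. Isolated vertices of $G$ can be added to any drawing, so we ignore them.

\subsection{A placement on few points}

A \emph{placement} is any map $p:V(G)\to\R^2$, not necessarily injective. Let
$$\Lambda(p):=\big(|p_v-p_w|^2\big)_{vw\in E(H)}\enspace.$$
The derivative of $\Lambda$ at $p$ is the linear map $R_p:(\R^2)^{V(G)}\to\R^{E(H)}$ given by
$$(R_p\eta)_{vw}=2\langle p_v-p_w,\eta_v-\eta_w\rangle\enspace.$$
We use the following form of the theorem of Pollaczek-Geiringer and Laman.

\begin{lem}[\cite{PG,Laman}]\label{lem:laman}
If $H$ is Laman-sparse, then $R_p$ is surjective for some placement $p$.
\end{lem}

Placements of full rank that use few points have been studied by Adiprasito and Nevo~\cite{AN} and by Kir\'aly~\cite{Kiraly}. For bounded degree they are easy to find. Let $q:=\binom{\Delta+2}{2}+\Delta^2$.

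\begin{lem}\label{lem:place}
There is a set $X$ of $q$ points, no three collinear, and a placement $p:V(G)\to X$, such that $R_p$ is surjective and any two vertices at distance $1$ or $2$ in $G$ are placed at different points.
\end{lem}

\begin{proof}
Let $X$ consist of $q$ points whose coordinates are algebraically independent. No three are collinear. Moreover, a non-zero polynomial of degree at most $\Delta$ in two variables vanishes at fewer than $\binom{\Delta+2}{2}$ points of $X$, since the relevant interpolation determinants are non-zero.

By Lemma~\ref{lem:laman}, some $|E(H)|\times|E(H)|$ minor $M$ of $R_p$ is a non-zero polynomial in the coordinates of $p$. The point $p_v$ appears in at most $\Delta$ rows, and linearly in each. So $M$ has degree at most $\Delta$ in $p_v$.

Substitute points of $X$ for the $p_v$ one at a time, keeping $M$ non-zero. When $v$ is considered, view $M$ as a polynomial in the later points, and choose a non-zero coefficient. This coefficient is a polynomial in $p_v$ of degree at most $\Delta$, so it excludes fewer than $\binom{\Delta+2}{2}$ points of $X$. The vertices within distance $2$ of $v$ exclude at most $\Delta^2$ more. Thus a point remains for $v$.
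\end{proof}

Fix this placement $p$, and write $R:=R_p$.

\subsection{Separating the vertices}

A \emph{conflict} is a triple of vertices $(u,v,w)$ such that $uv\in E(G)$, $w\neq u$ and $p_w=p_u$. There are at most $\Delta n^2$ conflicts. Each conflict defines a linear function
$$\varphi(\eta):=\det(p_v-p_u,\ \eta_w-\eta_u)\enspace,$$
which measures how fast $w$ leaves the line of $uv$ when the vertices move with velocities $\eta$.

A conflict is \emph{stressed} if $\varphi$ vanishes on the kernel of $R$. Since $R$ is surjective, there is then a unique vector $\omega\in\R^{E(H)}$ such that
\begin{equation}\label{eq:stress}
\varphi(\eta)=\sum_{e\in E(H)}\omega_e\,(R\eta)_e\qquad\text{for all }\eta\enspace.
\end{equation}
We call $\omega$ the \emph{stress} of the conflict. Its \emph{support} is the subgraph of $H$ formed by the edges $e$ with $\omega_e\neq0$.

\begin{lem}\label{lem:support}
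The support of every stressed conflict is non-empty and connected, and has average degree at least $\frac73$.
\end{lem}

\begin{proof}
Let $S$ be the support of $(u,v,w)$. Write $\varphi(\eta)=\langle N,\eta_w-\eta_u\rangle$, where $N\neq0$ since $p_u\neq p_v$. Comparing the coefficients of $\eta_x$ in \eqref{eq:stress} gives
\begin{equation}\label{eq:equilibrium}
2\sum_{xy\in E(H)}\omega_{xy}(p_x-p_y)=
\begin{cases}
N&\text{if }x=w,\\
-N&\text{if }x=u,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Thus $u$ and $w$ are in $S$. The left sides of \eqref{eq:equilibrium} sum to zero over each component of $S$, so $u$ and $w$ are in the same component. The restriction of $\omega$ to any other component would be a linear dependence among the rows of $R$. Hence $S$ is connected.

By Lemma~\ref{lem:place}, a vertex $x$ and its neighbours occupy distinct points of $X$. So the vectors $p_x-p_y$ in \eqref{eq:equilibrium} are non-zero and pairwise non-parallel. Therefore every vertex of $S$ other than $u$ and $w$ has degree at least $3$ in $S$.

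Let $k:=|V(S)|$. The distance between $u$ and $w$ in $G$ is at least $3$. So a neighbour of $u$ in $S$ is neither $w$ nor adjacent to $w$, and it has two neighbours besides $u$. Thus $k\geq5$, and
$$|E(S)|\geq\left\lceil\frac{3(k-2)+2}{2}\right\rceil\geq\frac{7k}{6}\enspace.\qedhere$$
\end{proof}

\begin{lem}\label{lem:perturb}
Suppose that $t\in\R^{E(H)}$ has at most $s$ distinct entries, and that $\sum_e\omega_et_e\neq0$ for the stress $\omega$ of every stressed conflict. Then
$$\dn{G}\leq\exc{G}+\binom q2 s\enspace.$$
\end{lem}

\begin{proof}
Consider the non-empty affine space $\{\eta:R\eta=t\}$. On this space, $\varphi$ is a non-zero constant for each stressed conflict, and is non-constant for each other conflict. So the space contains a vector $\eta$ with $\varphi(\eta)\neq0$ for every conflict.

Let $W$ be a complement of the kernel of $R$. For $\delta\in\R$ and $\xi\in W$, consider
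$$\Lambda(p+\delta\eta+\xi)-\Lambda(p)-\delta t\enspace.$$
At the origin this map vanishes, its derivative in $\xi$ is invertible, and its derivative in $\delta$ is zero. By the implicit function theorem, for small $\delta$ there are placements
$$p(\delta)=p+\delta\eta+o(\delta)\qquad\text{with}\qquad\Lambda(p(\delta))=\Lambda(p)+\delta t\enspace.$$
In $p(\delta)$ the edges of $H$ have at most $\binom q2s$ lengths, and $G$ has $\exc{G}$ other edges.

It remains to show that $p(\delta)$ is a drawing for small $\delta>0$. Let $uv$ be an edge of $G$, and let $w$ be a third vertex. We claim that
$$\det\big(p_v(\delta)-p_u(\delta),\ p_w(\delta)-p_u(\delta)\big)\neq0\enspace.$$
If $p_w\notin\{p_u,p_v\}$, then this holds at $\delta=0$, and so for all small $\delta$. Otherwise, by symmetry, $p_w=p_u$. Then $(u,v,w)$ is a conflict, and the determinant equals $\delta\varphi(\eta)+o(\delta)$. This proves the claim. So the line through an edge contains no other vertex. The ends of an edge are distinct, and every vertex is incident to an edge, so all the vertices are distinct.
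\end{proof}

\subsection{Choosing the increments}

We need two known results. A vertex colouring is \emph{$h$-centred} if every connected subgraph either receives more than $h$ colours, or has a colour that appears exactly once.

\begin{lem}[D\k{e}bski, Felsner, Micek and Schr\"oder \cite{DFMS}]\label{lem:centred}
Every degree-$\Delta$ graph has an $h$-centred colouring with $\Oh(\Delta^2h)$ colours.
\end{lem}

\begin{lem}[Erd\H{o}s \cite{Erdos45}]\label{lem:LO}
If $j\geq1$ non-zero real numbers are added with independent uniformly random signs, then the sum is zero with probability at most $\binom{j}{\lfloor j/2\rfloor}2^{-j}\leq\min\{\frac12,j^{-1/2}\}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Let $\tau_1,\tau_2,\dots$ be real numbers that are linearly independent over the field generated by the entries of all the stresses. Given a colouring $c:E(H)\to[k]$, choose independent uniformly random signs $\sigma_e$, and put $t_e:=\sigma_e\tau_{c(e)}$. Then $t$ has at most $2k$ distinct entries. For a stress $\omega$, we have $\sum_e\omega_et_e=0$ if and only if
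\begin{equation}\label{eq:fail}
\sum_{e\,:\,c(e)=i}\sigma_e\omega_e=0\qquad\text{for every colour }i\enspace.
\end{equation}
These sums are independent. By Lemma~\ref{lem:perturb}, if \eqref{eq:fail} has probability less than $1/(\Delta n^2)$ for each stress, then $\dn{G}\leq\exc{G}+\Oh(\Delta^4k)$.

For the first bound, let $h:=\lceil\log_2(\Delta n^2)\rceil$. Let $c$ be an $h$-centred colouring of the line graph of $H$. By Lemma~\ref{lem:centred}, we may take $k\in\Oh(\Delta^2\log n)$. Each support is connected by Lemma~\ref{lem:support}. If some colour appears exactly once on it, then \eqref{eq:fail} is impossible. Otherwise more than $h$ colours appear on it, and \eqref{eq:fail} has probability at most $2^{-h-1}$ by Lemma~\ref{lem:LO}. This proves the first bound.

For the second bound, Lemma~\ref{lem:support} implies that every support has more than $n^\varepsilon$ edges. Let $k:=\lceil6/\varepsilon\rceil$, and choose the colours independently and uniformly at random. By Chernoff's bound, every colour appears at least $n^\varepsilon/2k$ times on a given support, except with probability at most $k\exp(-n^\varepsilon/8k)$. By Lemma~\ref{lem:LO}, the probability of \eqref{eq:fail} is therefore at most
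$$k\exp(-n^\varepsilon/8k)+(2k/n^\varepsilon)^{k/2}\enspace.$$
For fixed $\varepsilon$ this is $\Oh(n^{-3})$, which is less than $1/(\Delta n^2)$ for large $n$.
\end{proof}

A $2$-degenerate graph with $k\geq2$ vertices has at most $2k-3$ edges. So $2$-degenerate graphs are Laman-sparse.

\begin{cor}
Every $n$-vertex $2$-degenerate graph with bounded degree has distance-number $\Oh(\log n)$.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded Degree Graphs}\label{sec:degree}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section proves Theorem~\ref{thm:main}.

\subsection{Regular graphs with $\Delta=4$}

A graph is \emph{essentially $6$-edge-connected} if every edge cut with at least two vertices on each side has at least six edges.

\begin{lem}\label{lem:three}
Every essentially $6$-edge-connected $4$-regular graph has excess at most $3$.
\end{lem}

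\begin{proof}
Let the graph have $n$ vertices. Delete three edges that are not all incident to one vertex. A set of $k$ vertices with $2\leq k\leq n-2$ spans at most $\frac12(4k-6)=2k-3$ edges. A set of $n-1$ vertices spanned $2(n-1)-2$ edges, and has lost at least one of them. The whole graph now has $2n-3$ edges.
\end{proof}

Theorem~\ref{thm:excess} thus implies:

\begin{cor}
Every essentially $6$-edge-connected $4$-regular graph with $n$ vertices has distance-number $\Oh(\log n)$.
\end{cor}

The next lemma collects two standard facts about random regular graphs.

\begin{lem}[{\cite[Theorem 4.16]{HLW} and \cite{Bollobas}}]\label{lem:expand}
There are constants $\alpha,\beta>0$ such that in almost every $4$-regular $n$-vertex graph, at least $\frac74|S|$ edges leave each vertex set $S$ with $|S|\leq\alpha n$, and at least $\beta|S|$ edges leave each vertex set $S$ with $|S|\leq\frac n2$.
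\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $G$ satisfy Lemma~\ref{lem:expand}, with $n$ large. At least six edges leave any set of two or three vertices in a $4$-regular graph. At least seven edges leave $S$ if $4\leq|S|\leq\alpha n$, and at least $\alpha\beta n\geq6$ edges leave $S$ if $\alpha n<|S|\leq\frac n2$. Hence $\exc{G}\leq3$ by Lemma~\ref{lem:three}.

Every subgraph with at most $\sqrt n\leq\alpha n$ vertices has average degree at most $4-\frac74<\frac73$. Now apply the second bound in Theorem~\ref{thm:excess}, with $\Delta=4$ and $\varepsilon=\frac12$.
\end{proof}

\subsection{Regular graphs with $\Delta\geq5$}

As in \cite{CDMW}, and in the earlier work on slopes \cite{BMW,PP}, we compare the number of regular graphs with the number of graphs that have an economical drawing. The proof in \cite{CDMW} first describes the point set and then describes every edge. We gain by describing the point set with edges of the graph itself, so that those edges are not paid for twice.

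Let $\ex(n,d)$ be the largest number of edges in an $n$-vertex graph with degenerate distance-number at most $d$. Guth and Katz~\cite{GK} proved that $n$ points in the plane determine $\Oh(n^3\log n)$ pairs of segments of equal non-zero length. The Cauchy--Schwarz inequality gives:

\begin{lem}[\cite{GK}]\label{lem:GK}
$\ex(n,d)\in\Oh\big(\sqrt{dn^3\log n}\big)$.
\end{lem}

Using Lemma~\ref{lem:GK} in the argument of \cite{CDMW} yields the exponent $\frac{\Delta-8}{\Delta+8}$. The next lemma improves this to $\frac{\Delta-4}{\Delta+4}$. It allows a fixed subgraph $F$, which is needed in Section~\ref{sec:slope}.

\begin{lem}\label{lem:count}
Let $F$ be a graph on $[n]$ with a vertex ordering in which all but at most $j$ vertices have at least two earlier neighbours. Let $b:=2j+d$ and $k\geq b$. Then the number of graphs $G$ with $\ddn{G}\leq d$ that are obtained by adding $k$ edges to $F$ is at most
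$$(2d)^{|E(F)|+b}\binom{n^2}{b}\binom{\ex(n,d)}{k-b}\enspace.$$
\end{lem}

\begin{proof}
Use the $2n+d$ variables $x_v,y_v$ for $v\in[n]$ and $\ell_1,\dots,\ell_d$. Define
$$Q_{vw,i}:=(x_v-x_w)^2+(y_v-y_w)^2-\ell_i\enspace.$$
Given $G$, fix a degenerate drawing with at most $d$ edge-lengths. Its coordinates and squared lengths form a real point $\zeta\in\C^{2n+d}$. Give each edge $vw$ a colour $i$ with $Q_{vw,i}(\zeta)=0$, and call $Q_{vw,i}$ the polynomial of that edge.

Start with $Z:=\C^{2n+d}$. Process the edges of $F$ and then the added edges, each in lexicographic order. If the polynomial $Q$ of the current edge vanishes on $Z$, do nothing. Otherwise call the edge \emph{active}, and replace $Z$ by an irreducible component of $Z\cap\{Q=0\}$ that contains $\zeta$. This lowers the dimension of $Z$.

We claim that $\dim Z\leq b$ once $F$ has been processed. Project $Z$ to the variables $\ell_i$ and the coordinates of the exceptional vertices of $F$. There are at most $b$ such variables. Two circles with distinct real centres have at most two common complex points. So, by induction along the ordering, $\zeta$ is an isolated point of its fibre. The claim follows from the theorem on the dimension of fibres.

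Thus at most $b$ added edges are active. Let $B$ be a set of exactly $b$ added edges that includes all the active ones. Processing only $E(F)\cup B$, with the same choices, leads to the same final variety $Z$. There are at most $d^{|E(F)|+b}\binom{n^2}{b}$ possibilities for $B$ and the colours on $E(F)\cup B$. By B\'ezout's inequality~\cite{Heintz}, each step at most doubles the total degree of the varieties that can be reached. So each possibility leads to at most $2^{|E(F)|+b}$ final varieties.

Every edge of $G$ belongs to the set of pairs $vw$ for which some $Q_{vw,i}$ vanishes on the final variety $Z$. This set depends only on $Z$. It has at most $\ex(n,d)$ elements, because $Z$ contains $\zeta$. Choosing the remaining $k-b$ edges from it determines $G$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(b)]
Fix $\gamma$ with $0<\gamma<\frac{\Delta-4}{\Delta+4}$, and let $d:=\lfloor n^\gamma\rfloor$. Apply Lemma~\ref{lem:count} with $F$ edgeless, $j=n$ and $k=\frac{\Delta n}{2}$. Then $b=(2+o(1))n$ and $k-b=(\frac\Delta2-2-o(1))n$. Use Lemma~\ref{lem:GK} and the inequality $\binom xy\leq(ex/y)^y$. The logarithm of the number of $\Delta$-regular graphs on $[n]$ with $\ddn{G}\leq d$ is then at most
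$$\Big(2(1+\gamma)+\Big(\frac\Delta2-2\Big)\frac{1+\gamma}{2}+o(1)\Big)n\log n
=\Big(\frac{(1+\gamma)(\Delta+4)}{4}+o(1)\Big)n\log n\enspace.$$
For large $n$ there are at least $(n/3\Delta)^{\Delta n/2}$ labelled $\Delta$-regular graphs~\cite{BMW}. The choice of $\gamma$ gives $\frac14(1+\gamma)(\Delta+4)<\frac\Delta2$. So almost every one of them has $\ddn{G}>n^\gamma$.
\end{proof}

\subsection{A sublinear upper bound}

The next theorem completes the proof of Theorem~\ref{thm:main}. The device of giving one coordinate to each part of an edge partition comes from the universal graphs of Alon and Capalbo~\cite{AC}.

\begin{thm}\label{thm:sublinear}
For fixed $\Delta$, every $n$-vertex degree-$\Delta$ graph $G$ satisfies
$$\dn{G}\in\Oh\big(n^{1-\frac1{\Delta+1}}\log n\big)\enspace.$$
\end{thm}

\begin{proof}
Let $r:=\Delta+1$ and $a:=\lceil n^{1/r}\rceil$. By Vizing's theorem, $E(G)$ is the union of matchings $M_1,\dots,M_r$. Independently for each $i$, choose $g_i:V(G)\to\{0,\dots,a-1\}$ uniformly among the maps that are constant on each edge of $M_i$. Let $g:=(g_1,\dots,g_r)$.

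On an independent set of vertices, the values of $g$ are independent and uniform. So the probability that $g$ is constant on some independent set of size $s$ is at most
$$a^r\binom ns a^{-rs}\leq\frac{a^r}{s!}\enspace.$$
This is less than $1$ for some $s\in\Oh(\log n)$. Since $G$ is $r$-colourable, we can thus fix $g$ so that each value is taken by fewer than $T:=rs$ vertices. Choose $g_0:V(G)\to\{0,\dots,T-1\}$ to distinguish the vertices with a common value of $g$.

Number the corners of a regular polygon with $Ta^r$ sides consecutively from $0$. Put $v$ at corner
$$g_0(v)+T\sum_{i=1}^r g_i(v)\,a^{i-1}\enspace.$$
The vertices are distinct and in convex position, so this is a drawing. The length of an edge $vw$ is determined by the differences $g_i(v)-g_i(w)$ for $0\leq i\leq r$. If $vw\in M_i$, then the $i$-th difference is zero. Hence there are at most $r\cdot2T\cdot(2a)^{r-1}$ lengths.
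\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unit-Distance Graphs}\label{sec:unit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section shows that forbidding vertices on edges can raise the number of lengths from one to a power of $n$. The \emph{unit-distance graph} of a point set joins the pairs at distance $1$, so its degenerate distance-number is at most $1$.

\begin{thm}\label{thm:unit}
For every $d\geq1$ there is a unit-distance graph $G$ with $\Oh(d^{12})$ vertices and $\dn{G}>d$.
\end{thm}

We build a graph in which one vertex is forced to be the midpoint of an edge. Finite graphs that force such relations when all edges keep unit length are known from discrete versions of the Beckman--Quarles theorem~\cite{BQ,Tyszka}. Here each edge may choose among $d$ lengths.

Identify the plane with $\C$. It is classical that a generic triangular prism has a bounded number of realisations; see \cite{BS}. We need a version that holds for all lengths.

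\begin{lem}\label{lem:prism}
Let $a_1,a_2,a_3$ be distinct points, and let $L$ be a set of $d$ positive numbers. Consider the triples $(b_1,b_2,b_3)$ in which the three distances $|b_i-a_i|$ and the three distances $|b_i-b_j|$, $i\neq j$, all belong to $L$. At most $24d^6$ of them are not translates of $(a_1,a_2,a_3)$.
\end{lem}

\begin{proof}
Assume that $a_1=0$. Fix the six distances, and write $r_i:=|b_i-a_i|$. Each triple with these distances has the form $b_i=z+\rho c_i$ with $|\rho|=1$, where $(c_1,c_2,c_3)$ is one of at most two fixed triples of distinct points with $c_1=0$. It suffices to find at most $12$ non-translates for each such triple.

For $i\in\{2,3\}$, let $e_i:=\rho c_i-a_i$ and $s_i:=r_i^2-r_1^2-|e_i|^2$. The conditions on $z$ and $\rho$ are
\begin{equation}\label{eq:prism}
z\bar z=r_1^2,\qquad z\bar e_2+\bar ze_2=s_2,\qquad z\bar e_3+\bar ze_3=s_3\enspace.
\end{equation}
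Let $D:=\bar e_2e_3-\bar e_3e_2$. Then $zD=s_2e_3-s_3e_2$ and $\bar zD=s_3\bar e_2-s_2\bar e_3$. Hence
$$(s_2e_3-s_3e_2)(s_3\bar e_2-s_2\bar e_3)-r_1^2D^2=0\enspace.$$
Substituting $\bar\rho=\rho^{-1}$ makes the left side a Laurent polynomial in $\rho$ with exponents between $-3$ and $3$. The highest terms of $e_i$, $\bar e_i$ and $s_i$ are $c_i\rho$, $-\bar a_i$ and $c_i\bar a_i\rho$, respectively. So $D^2$ has degree at most $2$, and the coefficient of $\rho^3$ is
$$c_2c_3(\bar a_2-\bar a_3)\cdot\bar a_2\bar a_3(c_2-c_3)\neq0\enspace.$$
Thus there are at most six values of $\rho$. If $e_2=e_3=0$, then the triple is a translate. Otherwise \eqref{eq:prism} puts $z$ on a circle and a line, which leaves at most two choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Let $K:=24d^6$ and $m:=6K+1$. Choose distinct unit vectors $x_1,\dots,x_m$ within distance $\frac18$ of $1$, and let $y_j:=\frac12+x_j$. Since $\frac14\leq|x_i-y_j|\leq\frac34$, there is a point $z_{ij}$ at unit distance from both $x_i$ and $y_j$. Thus
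\begin{equation}\label{eq:path}
0,\ x_i,\ z_{ij},\ y_j,\ \tfrac12
\end{equation}
is a walk with unit steps. Let $A$ be the set of all points on these $m^2$ walks.

We have $z_{ij}\neq0$ since $|y_j|>1$, and $z_{ij}\neq\frac12$ since $|x_i-\frac12|<1$. Distinct unit circles share at most two points. So for fixed $i$, each point occurs as $z_{ij}$ for at most two values of $j$. The same holds with $i$ and $j$ interchanged.

Let $u_1$ and $u_2$ be the unit vectors $\frac14(1\pm\sqrt{-15})$, so that $u_1+u_2=\frac12$. Let $\theta:=\frac12(1+\sqrt{-3})$, so that $\{0,u,\theta u\}$ is a unit triangle whenever $|u|=1$. Let $G$ be the unit-distance graph of
$$\big(A+\{0,u_1,\theta u_1\}\big)\ \cup\ \big(u_1+A+\{0,u_2,\theta u_2\}\big)\enspace.$$
It has $\Oh(m^2)=\Oh(d^{12})$ vertices.

Let $f$ be a degenerate drawing of $G$ with at most $d$ edge-lengths. For $x\in A$, let
$$T(x):=\big(f(x),\,f(x+u_1),\,f(x+\theta u_1)\big)\enspace.$$
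Call a pair $x,x'\in A$ at unit distance \emph{bad} if $T(x')$ is not a translate of $T(x)$. Since $f$ is injective, distinct points $x'$ give distinct triples. By Lemma~\ref{lem:prism}, each $x$ is in at most $K$ bad pairs.

So the first step of \eqref{eq:path} is bad for at most $Km$ pairs $(i,j)$, and so is the last step. Each of the two middle steps is bad for at most $2Km$ pairs. Since $6Km<m^2$, some walk has no bad step. Hence $T(\frac12)$ is a translate of $T(0)$, which gives
$$f(\tfrac12+u_1)-f(\tfrac12)=f(u_1)-f(0)\enspace.$$
The same argument for $u_1+A$ and $u_2$ gives
$$f(1)-f(\tfrac12+u_1)=f(\tfrac12)-f(u_1)\enspace.$$
Adding these equations shows that $f(1)-f(\frac12)=f(\frac12)-f(0)$. Thus the vertex $\frac12$ is drawn at the midpoint of the edge joining $0$ and $1$, and $f$ is not a drawing.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Slope-Number}\label{sec:slope}
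%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section shows that distance-number and slope-number are incomparable on graphs of bounded degree. Both proofs add a matching to a fixed frame, following Pach and P\'alv\"olgyi~\cite{PP} and the degree-$5$ construction in \cite{CDMW}.

The first frame contains vertices that lie between their two neighbours. Such a vertex can slide if only slopes are prescribed, but not if lengths are prescribed.

\begin{thm}
For all large $n$ divisible by $10$, there is an $n$-vertex degree-$5$ graph $G$ with $\sn{G}\leq3$ and $\ddn{G}>n^{1/42}$.
\end{thm}

\begin{proof}
Let $k:=n/10$. For $i\in[2k]$, take the points
$$a_i':=(-1,i),\qquad a_i:=(0,i),\qquad b_i:=(k+1,i),\qquad b_i':=(k+2,i)\enspace.$$
Among the points $a_i,a'_i$, join all pairs that differ by $(1,0)$, $(0,1)$ or $(1,1)$. Do the same among the points $b_i,b'_i$. This gives two strips of triangles. For each $i\in[2k]$, add a vertex $v_i$ adjacent to $a_i$ and $b_i$. Call the resulting graph $F$. It has at most $20k$ edges. Listing the two strips first shows that $F$ satisfies the hypothesis of Lemma~\ref{lem:count} with $j=4$.

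For a permutation $\pi$ of $[k]$, let $G_\pi$ be $F$ together with the edges $v_iv_{k+\pi(i)}$ for $i\in[k]$. This graph has maximum degree $5$. For $i\in[k]$, place $v_i$ at $(i,i)$ and $v_{k+\pi(i)}$ at $(i,k+\pi(i))$. No vertex lies on an edge, and the only slopes are $0$, $1$ and $\infty$.

Let $\gamma:=\frac1{42}$ and $d:=\lfloor n^\gamma\rfloor$. By Lemmas~\ref{lem:GK} and \ref{lem:count}, the logarithm of the number of permutations $\pi$ with $\ddn{G_\pi}\leq d$ is at most
$$\Big(20\gamma+\frac{1+\gamma}{2}+o(1)\Big)k\log n=\Big(\frac{83}{84}+o(1)\Big)k\log n\enspace.$$
For large $n$ this is less than $\log k!$.
\end{proof}

The second frame is a piece of the triangular lattice. As in the construction of Erd\H{o}s~\cite{Erdos46}, the lattice has many vectors of one length.

\begin{thm}
For every $s\geq1$ there is a degree-$7$ graph $G$ with $\dn{G}\leq2$ and $\sn{G}>s$.
\end{thm}

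\begin{proof}
Let $\theta:=\frac12(1+\sqrt{-3})$. Let $\mu$ be a product of $j$ distinct primes congruent to $1$ modulo $3$. The set $U$ of vectors in $\mathbb Z[\theta]$ with squared length $\mu$ has $6\cdot2^j$ elements. Choose $j$ so that $|U|>(s^3(2s+1))^{16}$. Since $\mu$ is squarefree, a segment between lattice points that differ by an element of $U$ contains no other lattice point.

Let $N$ be a large multiple of $4$, and let $F$ be the unit-distance graph of $\{a+b\theta:a,b\in[N]\}$. Call a pair of its vertices \emph{long} if their difference is in $U$. For large $N$ there are at least $\frac13|U|N^2$ long pairs, and each meets at most $2|U|$ long pairs, itself included.

Let $k:=N^2/16$, and choose $k$ disjoint long pairs one at a time. At each step there are at least $(\frac13-\frac18)|U|N^2\geq|U|k$ choices. So there are at least $(|U|k)^k/k!\geq|U|^k$ matchings $M$ of $k$ long pairs. Let $G$ be the disjoint union of the graphs $F\cup M$ over all these matchings. It has maximum degree at most $7$. Drawing its components far apart shows that $\dn{G}\leq2$.

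Suppose that $G$ has a drawing with $s$ slopes. In each component, the slopes of the edges of $F$ can be assigned in at most $s^{3N^2}$ ways. No triangle in a drawing is flat, and the triangles of $F$ are connected through common edges. So an assignment determines the positions of the vertices, up to translation and multiplication by a non-zero real number.

Given these positions, each vertex is either unmatched, or is matched to the nearest vertex of its component in one of $2s$ directions. So at most $(2s+1)^{N^2}$ matchings are compatible with each assignment. Hence
$$|U|^{N^2/16}\leq s^{3N^2}(2s+1)^{N^2}\enspace,$$
contrary to the choice of $j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open Problems}\label{sec:open}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The results above leave the following questions.

\begin{itemize}
\item Is distance-number bounded on all degree-$4$ graphs? Each $4$-regular component contributes at least $3$ to the excess. So Theorem~\ref{thm:excess} gives little for graphs with many components, or with many small edge cuts. We expect the answer to be negative. By Theorem~\ref{thm:main}(a), a single random $4$-regular graph cannot show this.

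\item Can the factor $\log n$ be removed from the first bound in Theorem~\ref{thm:excess}? Our proof separates the vertices to first order only.

\item What is the correct exponent in Theorem~\ref{thm:main}(b)? Our bounds show that it is $1-\Theta(1/\Delta)$.

\item The graphs in Theorem~\ref{thm:unit} have unbounded degree. Is $\dn{G}$ bounded by a function of $\ddn{G}$ and the maximum degree?

\item Is $\dn{K_n}=\lfloor\frac n2\rfloor$? This conjecture of Szemer\'edi, restated in \cite{CDMW}, is not touched by our methods; see \cite{AB} for recent work.
\end{itemize}

\end{document}
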